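\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Reg}{\mathsf{Reg}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Set}{\mathrm{Set}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\exlex}[1]{#1_{\mathrm{ex/lex}}}
\newcommand{\reglex}[1]{#1_{\mathrm{reg/lex}}}

\title{Split resolutions of doctrines\\ and their regular and exact completions}
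\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Maietti and Trotta proved that the regular (exact) completion of a doctrine is a reg/lex (ex/lex) completion if and only if the doctrine is Morita-equivalent to a full existential completion. We make this theorem finitary and effective.

We show that the condition holds exactly when a given presentation of the doctrine has a \emph{split resolution}, that is, a change of generators after which each axiom has a definable witness. It follows that, for a finitely presented doctrine, the full existential completion can be taken over a finitely presented base and can be computed.

The criterion is optimal. The recognition problem is $\Sigma^0_1$-complete for finite presentations, $\Sigma^0_3$-complete for finite signatures and $\Pi^0_4$-complete in general, whereas having enough projectives is $\Pi^0_4$-complete in all three cases. Finally, a doctrine is a retract of a full existential completion, up to Morita equivalence, if and only if its models have equalizers commuting with filtered colimits. A theory with four axioms shows that retracts cannot be avoided here.
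\end{abstract}

\tableofcontents

\section{Introduction}

The completions $\reglex{\cD}$ and $\exlex{\cD}$ of a category $\cD$ with finite limits \cite{CC,Ca,CV} are special cases of two constructions on elementary existential doctrines. These are the regular completion $\Reg(P)$ and the exact completion $\cT_P$, the latter being the tripos-to-topos construction \cite{MR,MPR}. One would like to know for which $P$ the general constructions give back the special ones.

Maietti and Trotta \cite{MT} showed that this happens if and only if $P$ is Morita-equivalent to a full existential completion. Later work treats pure existential completions \cite{MT2}, determines when a full existential completion is a tripos \cite{MT3}, and extends the theory of projective covers to relational doctrines \cite{DP}.

This paper addresses two questions that the theorem of \cite{MT} leaves open. How can its condition be recognized from a presentation of $P$? If $P$ is finitely presented, can the full existential completion be chosen finitely presented too? The condition of \cite{MT} quantifies over all doctrines and all equivalences. The other known test, Carboni's \cite{Ca}, asks for a projective cover of every object and for closure of the projectives under finite limits. It thus consists of infinitely many requirements, even for a finite presentation.

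We start from the observation that a regular theory whose axioms have definable witnesses is cartesian, up to a definitional extension. We then introduce \emph{resolutions}, which replace the generators of a presentation by covers of them, and we call a resolution \emph{split} when each resulting axiom has a definable witness. Our main result, Theorem~\ref{main}, says that $\cT_P$ is an ex/lex completion if and only if a given presentation of $P$ has a split resolution. For a finite presentation, this holds if and only if $P$ is exact Morita-equivalent to the weak subobjects doctrine of a \emph{finitely presented} finite limit category. Theorem~\ref{mainreg} is the regular version.

Next we show that these results cannot be improved. Theorem~\ref{complexity} determines the complexity of each problem below; every entry is complete for its class.
\[
\begin{array}{l|c|c|c}
\text{presentation} & \text{reg/lex} & \text{ex/lex} & \text{enough projectives}\\ \hline
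\text{recursively enumerable (r.e.)} & \Pi^0_4 & \Pi^0_4 & \Pi^0_4\\
\text{r.e., in a finite signature} & \Sigma^0_3 & \Sigma^0_3 & \Pi^0_4\\
\text{finite} & \Sigma^0_1 & \Sigma^0_1 & \Pi^0_4
\end{array}
\]
So Carboni's test has the least possible complexity for arbitrary doctrines, while for finite presentations its first clause alone lies three levels above our criterion. Moreover, ``finitely presented'' cannot be replaced by ``finitely generated'' in the main theorem (Proposition~\ref{fingen}).

One might still hope to characterize these doctrines by an exactness property of their categories of models. We prove that equalizers commuting with filtered colimits characterize the \emph{retracts} of ex/lex completions (Theorem~\ref{retract}). We also show that a finitely presented retract need not have enough projectives (Proposition~\ref{midpoint}). Along the way, we extend the localic examples of \cite{MT} to a description of all Grothendieck toposes that are ex/lex completions (Proposition~\ref{groth}).

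We end with the debts of our arguments. Proposition~\ref{firstorder} is only Carboni's criterion in the language of doctrines; compare Caramello's description of regular theories of presheaf type \cite[Cor.~3.15]{Cara}. Resolutions are Tietze transformations, of the kind used for Morita equivalence in \cite{Ts}. Lemma~\ref{key} is related to Volger's work on theories preserved by limits \cite{Vo}, and Proposition~\ref{fingen} exploits a phenomenon that he discovered. Undecidability results on finite universal models, close to our last column, are known in database theory \cite{DNR}. Theorem~\ref{retract} is in the line of the results on projective frames \cite{BN} and on injective toposes and continuous categories \cite{J81,JJ}.

\section{Preliminary notions of doctrines and theories}

We work in ZFC. A \emph{cover} is a regular epimorphism, and an object of a regular category is \emph{projective} if every cover onto it splits. \emph{Exact functors} preserve finite limits and covers.

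By a \emph{doctrine} we mean an elementary existential doctrine $P\colon\mathcal C^{\mathrm{op}}\to\mathbf{InfSL}$ on a category with finite products \cite{MR}, and we use its internal language. A relation $\phi\in P(A\times B)$ is \emph{entire on} $\alpha\in P(A)$ if $\alpha(x)\vdash\exists y\,\phi(x,y)$. It is \emph{functional} if $\phi(x,y)\wedge\phi(x,y')\vdash y=y'$.

The objects of $\Reg(P)$ are the pairs $(A,\alpha)$ with $\alpha\in P(A)$. An arrow $(A,\alpha)\to(B,\beta)$ is a functional relation below $\alpha(x)\wedge\beta(y)$ that is entire on $\alpha$. The category $\cT_P$ is the ex/reg completion of $\Reg(P)$ \cite{MR,MPR}. Thus $\Reg(P)$ is a full subcategory of $\cT_P$, closed under finite limits and subobjects and with the same covers, and every object of $\cT_P$ is covered by an object of $\Reg(P)$. Two doctrines are \emph{regular} (\emph{exact}) \emph{Morita-equivalent} if their regular (exact) completions are equivalent.

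Let $\cD$ have finite limits and let $Q\colon\cD^{\mathrm{op}}\to\mathbf{InfSL}$ be a functor. The \emph{full existential completion} of $Q$ has as fibre over $A$ the poset reflection of the pairs $(f\colon B\to A,\ \beta\in Q(B))$, where $(f,\beta)\le(g,\gamma)$ if $f=gh$ and $\beta\le Q_h(\gamma)$ for some $h$. When all fibres of $Q$ are singletons, this is the weak subobjects doctrine $\Psi_\cD$. Its completions are $\reglex\cD$ and $\exlex\cD$.

\begin{theorem}[\cite{MT}]\label{MT}
The category $\Reg(P)$ is a reg/lex completion if and only if $P$ is regular Morita-equivalent to a full existential completion. The category $\cT_P$ is an ex/lex completion if and only if $P$ is exact Morita-equivalent to a full existential completion.
\end{theorem}

In \cite{MT} the theorem is stated for full existential doctrines on a base with finite limits. This is no restriction, since $P$ may be replaced by the subobjects doctrine of $\Reg(P)$.

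\begin{theorem}[\cite{Ca}]\label{carboni}
An exact category is an ex/lex completion if and only if it has enough projectives and these are closed under finite limits. A regular category is a reg/lex completion if and only if the same two conditions hold and every object embeds in a projective. In both cases, the category being completed is equivalent to that of the projectives.
\end{theorem}

\begin{lemma}\label{regex}
Up to isomorphism, $\Reg(P)$ and $\cT_P$ have the same projectives. Hence $\Reg(P)$ is a reg/lex completion if and only if $\cT_P$ is an ex/lex completion and every object of $\Reg(P)$ embeds in a projective. The two are then completions of the same category.
\end{lemma}

\begin{proof}
A cover in $\cT_P$ onto an object of $\Reg(P)$ is refined by a cover in $\Reg(P)$, so the two notions of projectivity agree on $\Reg(P)$. A projective of $\cT_P$ is a retract, hence a subobject, of an object of $\Reg(P)$. The rest follows from Theorem~\ref{carboni}.
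\end{proof}

For regular and cartesian theories we follow \cite[D1]{El}. Theories are many-sorted, and letters such as $x,y$ may denote tuples. A \emph{Horn formula} is a finite conjunction of atoms. Every regular sequent can effectively be put in the \emph{normal form}
\[\phi(x)\vdash\exists y\,\psi(x,y),\qquad \phi,\psi\text{ Horn}.\]
A regular theory $\bT$ has a syntactic doctrine, whose completions we denote by $\Reg(\bT)$ and $\cT_\bT$. We use the completeness theorem for regular logic and the following standard facts.

\begin{itemize}
\item[(F1)] For every exact category $\cF$, evaluation at the generic model is an equivalence between exact functors $\cT_\bT\to\cF$ and models of $\bT$ in $\cF$.
\item[(F2)] A cartesian theory $\bT$ has a syntactic finite limit category $\cD_\bT$, and its models are the finite limit functors on $\cD_\bT$. Comparing universal properties gives $\cT_\bT\simeq\exlex{(\cD_\bT)}$, and Horn formulas in context denote projectives. By Lemma~\ref{regex}, also $\Reg(\bT)\simeq\reglex{(\cD_\bT)}$.
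\end{itemize}

\begin{definition}
A regular theory $\bT$ \emph{presents} $P$ if $\Reg(\bT)\simeq\Reg(P)$. A theory is \emph{finite} if it has finitely many sorts, symbols and axioms. A finite limit category is \emph{finitely presented} if it is equivalent to $\cD_\bT$ for a finite cartesian theory $\bT$.
\end{definition}

Every small doctrine has a presentation, for instance the canonical theory of the regular category $\Reg(P)$. Replacing function symbols by their graphs makes a presentation \emph{relational}. This operation is effective and preserves finiteness of the theory and of its signature.

\section{Choice predicates}

We first express Theorem~\ref{carboni} inside a doctrine, and derive a tool for showing that projective covers do not exist.

\begin{definition}
An element $\alpha\in P(A)$ is a \emph{choice predicate} if every $\phi\in P(A\times B)$ that is entire on $\alpha$ lies above a functional relation that is entire on $\alpha$.
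\end{definition}

Consider the following conditions on $P$.
\begin{itemize}
\item[(C1)] Every $\alpha(x)$ equals $\exists y\,\beta(x,y)$ for some choice predicate $\beta$.
\item[(C2)] The element $\top\in P(1)$ is a choice predicate. Moreover, if $\phi\colon(A,\alpha)\to(C,\gamma)$ and $\psi\colon(B,\beta)\to(C,\gamma)$ are arrows between choice predicates, then $\exists z\,(\phi(x,z)\wedge\psi(y,z))$ is a choice predicate.
\item[(C3)] Every $(A,\top)$ has a monomorphism into some $(B,\beta)$ with $\beta$ a choice predicate.
\end{itemize}

\begin{proposition}\label{firstorder}
The category $\cT_P$ has enough projectives if and only if \textup{(C1)} holds. It is an ex/lex completion if and only if \textup{(C1)} and \textup{(C2)} hold. The category $\Reg(P)$ is a reg/lex completion if and only if \textup{(C1)--(C3)} hold.
\end{proposition}

\begin{proof}
If $\phi$ is entire on $\alpha$, the projection $(A\times B,\alpha\wedge\phi)\to(A,\alpha)$ is a cover. Its sections correspond to the functional relations below $\alpha\wedge\phi$ that are entire on $\alpha$. Every cover onto $(A,\alpha)$ in $\Reg(P)$ is isomorphic, through its graph, to such a projection. So $\alpha$ is a choice predicate exactly when $(A,\alpha)$ is projective.

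Now (C1) says that there are enough projectives, and (C2) that they include the terminal object and are closed under pullbacks. Apply Theorem~\ref{carboni} and Lemma~\ref{regex}.
\end{proof}

\begin{remark}\label{sentence}
Regard doctrines as first-order structures, with a function symbol for each of their operations, made total by a default value. Being a choice predicate is then an $\forall\exists$ formula. Hence (C1) and (C3) are $\forall\exists\forall\exists$ sentences, and (C2) is an $\forall\exists\forall$ sentence.
\end{remark}

\begin{lemma}\label{swap}
Let $M$ be a model of a regular theory $\bT$, let $\alpha$ be a regular sentence true in $M$, and let $J$ be an infinite set. For each $j\in J$, suppose given a regular formula $\theta_j(y)$ and an automorphism $\sigma_j$ of $M$ such that
\begin{enumerate}
\item $\bT$ proves $\alpha\vdash\exists y\,\theta_j(y)$;
\item $\sigma_j$ moves every element that satisfies $\theta_j$;
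\item every element of $M$ is moved by at most one of the $\sigma_j$.
\end{enumerate}
Then $\cT_\bT$ does not have enough projectives.
\end{lemma}

\begin{proof}
Suppose that $\alpha=\exists x\,\beta(x)$ with $\beta$ a choice predicate. Take a tuple $a$ satisfying $\beta$ in $M$, and take $j$ such that $\sigma_j$ fixes $a$. There is a functional $\psi(x,y)\le\theta_j(y)$ that is entire on $\beta$. The unique $b$ with $\psi(a,b)$ satisfies $\theta_j$ and is fixed by $\sigma_j$, a contradiction.
\end{proof}

\subsection{The example of Grothendieck toposes}

Sheaves on a supercoherent locale form an ex/lex completion \cite{MT}. Theorem~\ref{carboni} allows us to find all Grothendieck toposes with this property.

Call a site \emph{disjunctive} if it is small, has finite limits, and its topology is generated by families of monomorphisms $(U_i\to U)$ such that $U_i\times_UU_j$ is covered by the empty family whenever $i\ne j$. These sites correspond to Johnstone's disjunctive theories \cite{J79,DY}, such as the theory of fields.

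\begin{proposition}\label{groth}
A Grothendieck topos is an ex/lex completion if and only if it is the category of sheaves on a disjunctive site.
\end{proposition}

\begin{proof}
Let the topos be an ex/lex completion. Complemented subobjects of projectives are projective. So there is a small generating full subcategory of projectives closed under finite limits and complemented subobjects. With the jointly epic families, it is a site for the topos. Given a covering family $(V_i\to U)$, choose a section $s$ of $\coprod V_i\to U$. The subobjects $s^{-1}(V_i)$ form a disjoint covering family that refines the given one. Hence the site is disjunctive.

Conversely, take a disjunctive site, and write $\ell U$ for the sheaf associated with an object $U$. Call $(U_i\to U)$ a \emph{decomposition} if it induces $\coprod\ell U_i\cong\ell U$. Decompositions are stable under pullback and composition, and the generating families are decompositions. So every covering sieve contains a decomposition. An epimorphism onto $\ell U$ has sections along a covering sieve, hence along a decomposition, and therefore it splits. Thus the coproducts of sheaves $\ell U$ are projective. They cover every object and are closed under finite products.

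Given $f,g\colon\ell U\to\coprod_j\ell V_j$, there is a decomposition of $U$ on whose pieces both $f$ and $g$ come from arrows of the site, say into $V_j$ and $V_{j'}$. On each piece, the equalizer is of the form $\ell W$ if $j=j'$ and is initial otherwise. So our coproducts are closed under equalizers. In particular they are closed under retracts, and hence they include all projectives. Theorem~\ref{carboni} applies.
\end{proof}

\section{Regular and exact completions via split resolutions}

\subsection{Theories with definable witnesses}

\begin{definition}
A \emph{witness} for an axiom $\phi(x)\vdash\exists y\,\psi(x,y)$ of $\bS$, in normal form, is a regular formula $\theta(x,y)$ which, provably in $\bS$, implies $\phi\wedge\psi$, is functional, and is entire on $\phi$.
\end{definition}

Thus an axiom has a witness if and only if the projection $\{\phi\wedge\psi\}\to\{\phi\}$ splits in $\cT_\bS$.

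\begin{lemma}\label{key}
If every axiom of a regular theory $\bS$ has a witness, then some definitional extension of $\bS$ is axiomatized by a cartesian theory $\bS^+$. If $\bS$ is finite, then so is $\bS^+$.
\end{lemma}

\begin{proof}
For each axiom $\phi\vdash\exists y\,\psi$, choose a witness $\theta=\exists z\,\theta_0(x,y,z)$ with $\theta_0$ Horn, and add a relation symbol $G(x,y)$. The axioms of $\bS^+$ are the following four sequents, for each axiom of $\bS$:
\begin{align*}
&\text{(a)}\quad G(x,y)\vdash\phi(x)\wedge\psi(x,y), &&\text{(b)}\quad G(x,y)\wedge G(x,y')\vdash y=y',\\
&\text{(c)}\quad \theta_0(x,y,z)\vdash G(x,y), &&\text{(d)}\quad \phi(x)\vdash\exists y\,G(x,y).
\end{align*}
Quantifiers occur only in (d), where $y$ is unique by (b). So $\bS^+$ is cartesian.

The theory $\bS$, together with the definitions $G\dashv\vdash\theta$, proves (a)--(d). Conversely, by (a) and (d), $\bS^+$ proves all axioms of $\bS$. It therefore proves all theorems of $\bS$, in particular $\phi(x)\vdash\exists y'\,\theta(x,y')$.

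Argue in $\bS^+$ and assume $G(x,y)$. By (a) there is $y'$ with $\theta(x,y')$. Then $G(x,y')$ holds by (c), and $y=y'$ by (b). Hence $G\vdash\theta$. Since $\theta\vdash G$ by (c), the theory $\bS^+$ proves the definitions as well.
\end{proof}

Note that the sequent $G\vdash\exists z\,\theta_0$ need not be cartesian. The lemma works because this sequent is derivable, and so need not be taken as an axiom.

\subsection{Resolutions}

Fix a regular theory $\bT$ in a relational signature $\Sigma$, and count the equality of each sort among the relation symbols. We identify sorts and relation symbols with their interpretations in the generic model $M$ in $\cT_\bT$.

\begin{definition}
A \emph{resolution} $\rho$ of $\bT$ consists of the following data in $\Reg(\bT)$.
\begin{itemize}
\item[(R1)] For each sort $A$, an object $\hat A$ and a cover $e_A\colon\hat A\to A$.
\item[(R2)] For each relation symbol $R\subseteq A_1\times\dots\times A_n$, an object $\hat R$ and arrows $r_k\colon\hat R\to\hat A_k$, such that the image of $(r_1,\dots,r_n)$ is the inverse image of $R$ along $\prod_ke_{A_k}$.
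\item[(R3)] For each $X$ among the objects $\hat A$ and $\hat R$, given by a formula $\alpha_X$ in a context $B_1,\dots,B_p$, arrows $m^X_k\colon X\to\hat B_k$ such that $e_{B_k}m^X_k$ is the $k$-th projection.
\end{itemize}
\end{definition}

Let $\hat\Sigma$ be the signature with a sort for each $\hat A$ and $\hat R$, and a unary function symbol for each $r_k$ and $m^X_k$. The resolution is a $\hat\Sigma$-structure $\hat M$ in $\cT_\bT$. Each function symbol $f$ names an arrow of $\Reg(\bT)$, which is given by a $\Sigma$-formula $\gamma_f$. We write $m^X$ for the tuple of the $m^X_k$.

For a regular $\Sigma$-formula $\chi$, we form $\chi^*$ by replacing each variable of sort $A$ by one of sort $\hat A$, and each atom $R(x_1,\dots,x_n)$, equalities included, by $\exists w{:}\hat R\ \bigwedge_kr_k(w)=x_k$.

\begin{definition}
The \emph{resolved theory} $\bT^\rho$ is the $\hat\Sigma$-theory with the following axioms, put in normal form.
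\begin{itemize}
\item[(A1)] The translations of the axioms of $\bT$, and of the equality axioms of $\Sigma$ (reflexivity, symmetry, transitivity, and substitution in each relation symbol).
\item[(A2)] For each sort $X$ of $\hat\Sigma$, the sequents
\[\top\vdash\alpha_X^*(m^Xw),\qquad \alpha_X^*(x)\vdash\exists w\,(m^Xw=^*x),\qquad m^Xw=^*m^Xw'\vdash w=w'.\]
\item[(A3)] For each function symbol $f\colon X\to Y$ of $\hat\Sigma$, the sequent $\top\vdash\gamma_f^*(m^Xw,\,m^Yfw)$.
\end{itemize}
The resolution is \emph{split} if every axiom of $\bT^\rho$ has a witness.
\end{definition}

If $\Sigma$ is finite, then a resolution is a finite list of formulas subject to finitely many provable sequents. If $\bT$ is finite, then so is $\bT^\rho$.

\begin{proposition}\label{tietze}
For every resolution $\rho$, the structure $\hat M$ is a model of $\bT^\rho$, and the exact functor $H\colon\cT_{\bT^\rho}\to\cT_\bT$ that classifies it is an equivalence.
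\end{proposition}

\begin{proof}
Let $S$ be a $\hat\Sigma$-structure in an exact category $\cF$ that satisfies the translated equality axioms. Define a $\Sigma$-structure $JS$ as follows. The sort $A$ is interpreted by the quotient $q\colon S(\hat A)\to JS(A)$ of the equivalence relation $=^*$, and $R$ by the image of $R^*$ under $q$. For every regular $\Sigma$-formula $\chi$,
\begin{equation}\label{transl}
(\chi^*)^S=q^{-1}\bigl(\chi^{JS}\bigr).
\end{equation}
For atoms this follows from the equality axioms. It passes to conjunctions, and it passes to existential quantifiers because the maps $q$ are covers. Consequently $S$ satisfies (A1) if and only if $JS$ is a model of $\bT$.

By (R1) and (R2) we have $J\hat M\cong M$, with the $e_A$ as quotient maps. So $\hat M$ satisfies (A1). By (R3), the composite $em^X$ is the inclusion of $X$ in its context. So \eqref{transl} shows that $\hat M$ satisfies (A2) and (A3).

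For a model $N$ of $\bT$ in $\cF$, classified by $F_N\colon\cT_\bT\to\cF$, put $IN=F_N(\hat M)$. Under (F1), the functor $I$ is precomposition with $H$. Since $F_N$ is exact, we have $JIN\cong F_N(J\hat M)\cong N$, naturally in $N$.

Now let $S$ be a model of $\bT^\rho$. By \eqref{transl}, the axioms (A2) say that $qm^X$ is an isomorphism from $S(X)$ onto $\alpha_X^{JS}=(IJS)(X)$. The axioms (A3) say that these isomorphisms commute with the function symbols. They are natural in $S$, because homomorphisms commute with $q$ and $m^X$. Thus $S\cong IJS$.

Hence precomposition with $H$ is an equivalence for every exact $\cF$, and so $H$ is an equivalence.
\end{proof}

\subsection{The characterization}

We can now prove our main results.

\begin{theorem}\label{main}
Let $P$ be a doctrine and let $\bT$ be any relational theory presenting it. The following are equivalent:
\begin{enumerate}
\item $\cT_P$ is an ex/lex completion;
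\item $P$ is exact Morita-equivalent to a full existential completion;
\item $\bT$ has a split resolution.
\end{enumerate}
If $\bT$ is finite, these conditions are also equivalent to:
\begin{enumerate}\setcounter{enumi}{3}
\item $P$ is exact Morita-equivalent to the full existential completion $\Psi_\cD$ for a finitely presented finite limit category $\cD$.
\end{enumerate}
There is an algorithm which, given a finite $\bT$ satisfying these conditions, returns a finite presentation of $\cD$.
\end{theorem}

\begin{proof}
$(1\Leftrightarrow2)$ is Theorem~\ref{MT}, and $(4\Rightarrow2)$ is immediate.

$(1\Rightarrow3)$ Choose the objects $\hat A$ in (R1) and $\hat R$ in (R2) to be projective. By Lemma~\ref{regex} they can be taken in $\Reg(\bT)$. The liftings required in (R3) exist by projectivity, so we obtain a resolution $\rho$.

The signature $\hat\Sigma$ has only function symbols. So each Horn formula over it denotes, in $\hat M$, an equalizer of two arrows between finite products of projectives. This object is projective by Theorem~\ref{carboni}. By Proposition~\ref{tietze}, the premise of every axiom of $\bT^\rho$ is then projective in $\cT_{\bT^\rho}$. Hence every axiom has a witness.

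$(3\Rightarrow1)$ and $(3\Rightarrow4)$ Let $\rho$ be split, and let $\cD$ be the syntactic category of the cartesian theory $(\bT^\rho)^+$ given by Lemma~\ref{key}. Proposition~\ref{tietze} and (F2) give
\[\cT_P\simeq\cT_{\bT^\rho}\simeq\cT_{(\bT^\rho)^+}\simeq\exlex\cD\simeq\cT_{\Psi_\cD}.\]
If $\bT$ is finite, then so are $\bT^\rho$ and $(\bT^\rho)^+$.

The algorithm searches for a resolution, witnesses for its axioms, and proofs of the finitely many sequents required of them. It then returns $(\bT^\rho)^+$.
\end{proof}

\begin{theorem}\label{mainreg}
Let $P$ and $\bT$ be as in Theorem~\ref{main}. The following are equivalent:
\begin{enumerate}
\item $\Reg(P)$ is a reg/lex completion;
\item $P$ is regular Morita-equivalent to a full existential completion;
\item $\bT$ has a split resolution such that each sort of $\bT$ embeds in a finite product of objects $\hat B$.
\end{enumerate}
If $\bT$ is finite, these conditions hold if and only if $P$ is regular Morita-equivalent to $\Psi_\cD$ for a finitely presented $\cD$, and a finite presentation of $\cD$ can then be computed.
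\end{theorem}

\begin{proof}
$(1\Leftrightarrow2)$ is Theorem~\ref{MT}.

$(1\Rightarrow3)$ By Lemma~\ref{regex} and Theorem~\ref{main} there is a split resolution. Each sort embeds in a projective $X\subseteq\prod_kB_k$. This inclusion lifts along the cover $\prod_k\hat B_k\to\prod_kB_k$, and the lifting is a monomorphism.

$(3\Rightarrow1)$ The category $\cT_P$ is an ex/lex completion by Theorem~\ref{main}. Finite products of objects $\hat B$ are contexts of the cartesian theory $(\bT^\rho)^+$, so they are projective by (F2). Every object of $\Reg(\bT)$ embeds in a product of sorts, hence in a projective. Now apply Lemma~\ref{regex}.

The last claim follows from Theorem~\ref{main}, since by Lemma~\ref{regex} the same $\cD$ serves for both completions.
\end{proof}

\section{Optimality of the characterization}

An r.e.\ theory is given by indices for its signature and its axioms, and a finite signature or theory by a list. Completeness refers to many-one reductions. Let $W_n$ be the $n$-th r.e.\ set. The set $\{n: W_n\text{ is cofinite}\}$ is $\Sigma^0_3$-complete \cite[Ch.~IV]{So}. Hence there is a computable function $f$ such that
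\[E=\{e: W_{f(e,i)}\text{ is cofinite for every }i\}\]
is $\Pi^0_4$-complete. In a sort $N$ with a constant $0$ and a unary symbol $s$, we write $\bar n$ for the numeral $s^n0$.

\begin{theorem}\label{complexity}
Each of the properties ``$\Reg(\bT)$ is a reg/lex completion'' and ``$\cT_\bT$ is an ex/lex completion'' is
\begin{enumerate}
\item $\Pi^0_4$-complete for r.e.\ theories;
\item $\Sigma^0_3$-complete for r.e.\ theories in a finite signature;
\item $\Sigma^0_1$-complete for finite theories.
\end{enumerate}
The property ``$\cT_\bT$ has enough projectives'' is $\Pi^0_4$-complete in all three cases.
\end{theorem}

\begin{proof}
\emph{Upper bounds.} Provability is $\Sigma^0_1$, so being a choice predicate is $\Pi^0_2$. Hence (C1)--(C3) are $\Pi^0_4$.

In a finite signature, a resolution together with the embeddings of Theorem~\ref{mainreg} is a finite object subject to a $\Sigma^0_1$ condition. Being split is $\Pi^0_2$ if the axioms are r.e., and $\Sigma^0_1$ if there are finitely many. Theorems~\ref{main} and~\ref{mainreg} now give the bounds $\Sigma^0_3$ and $\Sigma^0_1$.

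\medskip\noindent
\emph{Lower bounds in \textup{(1)} and \textup{(2)}.} Let $I$ be $\omega$ or $\{0\}$, and let $(V_i)_{i\in I}$ be uniformly r.e.\ sets. Let $Z$ be the decidable set of triples $(i,j,k)$ such that $j$ enters $V_i$ at stage $k$. Consider the theory $\mathbb U$ with a sort $Y$, propositional symbols $u_i$, unary predicates $R_{ij}$, constants $c_{ijk}$, and the axioms
\[u_i\vdash\exists y\,R_{ij}(y)\quad(i\in I,\ j\in\omega),\qquad u_i\vdash R_{ij}(c_{ijk})\quad((i,j,k)\in Z).\]
For $I=\{0\}$ we add a sort $N$ with $0$ and $s$, and we read $R_{0j}(y)$ and $c_{0jk}$ as $R(\bar j,y)$ and $c(\bar j,\bar k)$. The signature is then finite.

Suppose that every $V_i$ is cofinite. Put $\pi_i(y)=\bigwedge_{j\notin V_i}R_{ij}(y_j)$. Consider the Horn theory that has a symbol $v_i(y)$ in place of $u_i$, with the axioms
\[v_i(y)\vdash\pi_i(y),\qquad v_i(y)\wedge\pi_i(y')\vdash v_i(y'),\qquad v_i(y)\vdash R_{ij}(c_{ijk})\quad((i,j,k)\in Z).\]
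The definitions $v_i:=u_i\wedge\pi_i$ and $u_i:=\exists y\,v_i(y)$ are mutually inverse interpretations between this theory and $\mathbb U$. Indeed, the existential axiom for $(i,j)$ follows from the first Horn axiom if $j\notin V_i$, and from the third if $j\in V_i$. By (F2), the completions of $\mathbb U$ are reg/lex and ex/lex completions.

Suppose instead that some $V_i$ is coinfinite. Take $Y=(I\times\omega^2)\sqcup(\omega\times2)$, with the constants naming the triples, and take $N=\omega$ if this sort is present. Make $u_i$ true, put
\[R_{ij}=\{(i,j,k):(i,j,k)\in Z\}\cup\{(j,0),(j,1)\},\]
and make $u_{i'}$ false and $R_{i'j}$ empty for $i'\ne i$. This is a model. For $j\notin V_i$, let $\sigma_j$ exchange $(j,0)$ and $(j,1)$. Lemma~\ref{swap}, with $\alpha=u_i$ and $\theta_j=R_{ij}$, shows that there are not enough projectives.

Taking $V_i=W_{f(e,i)}$ proves (1), and taking $V_0=W_e$ proves (2).

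\medskip\noindent
\emph{Lower bound in \textup{(3)}.} Fix a finitely presented monoid $\Gamma$ whose word problem is $\Sigma^0_1$-complete \cite{Po}; it is necessarily infinite. Given words $v$ and $w$, take the theory with sorts $N$ and $Y$, a constant $0$ of sort $N$, a unary symbol on $N$ for each generator, and a relation $R\subseteq N\times Y$. Its axioms are the defining relations of $\Gamma$, read as equations, together with
\[\top\vdash_x\exists y\,R(x,y),\qquad v(0)=w(0)\wedge R(x,y)\wedge R(x,y')\vdash y=y'.\]
If $v=w$ in $\Gamma$, then the Horn axioms prove that $R$ is functional, so the theory is cartesian.

If $v\ne w$, we obtain a model by taking $N=\Gamma$ with left multiplication and $0$ the unit, $Y=\Gamma\times2$, and $R=\{(g,(g,\varepsilon)):g\in\Gamma,\ \varepsilon<2\}$. Apply Lemma~\ref{swap} with $\alpha=\top$, with $\theta_g(y)=R(g(0),y)$, and with $\sigma_g$ exchanging $(g,0)$ and $(g,1)$.

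\medskip\noindent
\emph{Lower bound for enough projectives.} It suffices to treat finite theories. Given $e$, simulating a register machine yields a finite Horn theory on a sort $N$ with $0$ and $s$, with no other function symbols and no equations in conclusions. We arrange that, in its initial model, a binary symbol $H$ denotes $\{(i,j):j\in W_{f(e,i)}\}$.

Add a sort $Y$, a constant $c$ of sort $Y$, relation symbols $L,K,R$, and the Horn axioms
\begin{gather*}
L(x,y)\vdash K(x,y,x,y),\qquad K(x,y,0,0)\vdash L(x,sy),\qquad H(x,y)\vdash R(x,y,c),\\
K(x,y,sa,b)\vdash K(x,y,a,b),\qquad K(x,y,a,sb)\vdash K(x,y,a,b).
\end{gather*}
The symbol $K$ tests whether $x$ and $y$ are numerals before $L$ is allowed to advance. Finally, add the axiom
\begin{equation}\label{ex}
L(x,y)\vdash\exists z{:}Y\ R(x,y,z).
\end{equation}
We claim that there are enough projectives if and only if $e\in E$.

Suppose that $W_{f(e,i)}$ is coinfinite. The theory proves $L(\bar\imath,0)\vdash L(\bar\imath,\bar j)$ for all $j$. Expand the initial model on $N=\omega$ by $L=\{i\}\times\omega$, $K=\{i\}\times\omega^3$ and $Y=\{c\}\sqcup(\omega\times2)$. Let $R$ consist of the triples $(a,b,c)$ with $H(a,b)$ and of all triples $(i,j,(j,\varepsilon))$. Lemma~\ref{swap} applies with $\alpha=L(\bar\imath,0)$ and $\theta_j(z)=R(\bar\imath,\bar j,z)$ for $j\notin W_{f(e,i)}$, where $\sigma_j$ exchanges $(j,0)$ and $(j,1)$.

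Suppose that $e\in E$. Every regular formula is an existential quantification of a Horn formula, so it suffices to check (C1) for a Horn formula $\phi(x)$. Let $A$ be the model of the Horn axioms presented by $\phi$. Its elements are the terms in $x$ modulo the equations of $\phi$.

Let $S$ be the finite set of pairs that occur as the first two arguments of an $L$-atom or a $K$-atom of $\phi$. Inspection of the axioms shows two things. The first argument of any instance of $L$ or $K$ in $A$ is the first entry of a pair in $S$. Moreover, if $K(a,b,0,0)$ holds and $(a,b)\notin S$, then $a$ and $b$ are values of numerals. So every pair in $L^A$ lies in $S$, or is $(a,sb)$ with $(a,b)\in S$, or is $(\bar\imath,\bar j)$ for one of finitely many $i$.

Since $e\in E$, only finitely many pairs in $L^A$ lie outside $H^A$. Name them by terms $(t_l,t'_l)$, and put
\[\beta(x,z)=\phi(x)\wedge\textstyle\bigwedge_lR(t_l,t'_l,z_l).\]
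Then $\phi\dashv\vdash\exists z\,\beta$ by \eqref{ex}. The symbol $R$ occurs in no premise, so the model $B$ of the Horn axioms presented by $\beta$ has the same relation $L$ as $A$. Hence $B$ satisfies \eqref{ex}.

Now let $\chi(x,z,w)$ be entire on $\beta$. Then $\chi(x,z,t(x,z))$ holds in $B$ for some terms $t$. Every model with a tuple satisfying $\beta$ receives a homomorphism from $B$ that sends the generators to this tuple. So $\beta\vdash\chi(x,z,t(x,z))$. The relation $\chi\wedge w=t(x,z)$ is thus functional and entire on $\beta$, and $\beta$ is a choice predicate.
\end{proof}

\begin{corollary}
Each of the two classes of doctrines in Theorem~\ref{MT} is defined by an $\forall\exists\forall\exists$ sentence. Neither is defined by an $\exists\forall\exists\forall$ sentence, even among countable full existential doctrines on bases with finite limits.
\end{corollary}

\begin{proof}
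The first claim is Proposition~\ref{firstorder} with Remark~\ref{sentence}. For the second, we check that provability in the theory $\mathbb U$, for $I=\omega$, is decidable uniformly in $e$.

Given a sequent, take a finite subsignature that contains its symbols and at least one constant. Enlarge it so that it contains $R_{ij}$ whenever it contains $c_{ijk}$, and $u_i$ whenever it contains $R_{ij}$. Let $\mathbb U_0$ be the finite set of axioms in this subsignature.

Every model of $\mathbb U_0$ expands to a model of $\mathbb U$. Make the new $u_i$ false and the new $R_{ij}$ true everywhere, and interpret a new $c_{ijk}$ in $R_{ij}$ whenever this set is nonempty. So the sequent is provable in $\mathbb U$ if and only if it follows from $\mathbb U_0$. This is a question of monadic logic with equality, hence decidable.

The subobjects doctrine of $\Reg(\mathbb U)$ is therefore a computable structure, uniformly in $e$. It is full existential and has the same completions as $\mathbb U$. An $\exists\forall\exists\forall$ definition of either class would thus make $E$ a $\Sigma^0_4$ set, which it is not.
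\end{proof}

Lastly, condition (4) of Theorem~\ref{main} has no analogue for finite signatures.

\begin{proposition}\label{fingen}
There is an r.e.\ theory in a finite signature whose regular completion is a reg/lex completion, but which is not exact Morita-equivalent to any cartesian theory in a finite signature.
\end{proposition}

\begin{proof}
Take a sort $N$ with $0$ and $s$, a sort $Y$, and a relation $R\subseteq N\times Y^2$. Write $R_n(x,y)$ for $R(\bar n,x,y)$. For each $n$, take the axioms
\begin{gather*}
\top\vdash\exists xy\,R_n(x,y),\qquad R_n(x,y)\wedge R_n(x',y')\vdash x=x',\\
R_n(x,y)\wedge R_{n+1}(y',z)\vdash R_n(x,y').
\end{gather*}
Name by $c_n$ the unique $x$ with $\exists y\,R_n(x,y)$. This definitional extension is the Horn theory $\mathbb H$ with the axioms $\top\vdash R_n(c_n,c_{n+1})$ and $R_n(x,y)\vdash x=c_n$. So the two completions are those of $\cD_{\mathbb H}$. This category is dual to that of the finitely presented models of $\mathbb H$. Its objects are therefore given by Horn formulas, and its arrows by tuples of terms.

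Suppose that our theory is exact Morita-equivalent to a cartesian theory $\bC$ in a finite signature. Then $\cD_{\mathbb H}\simeq\cD_\bC$ by Theorem~\ref{carboni}. Replacing relation symbols by sorts with jointly injective functions, we may assume that $\bC$ has only function symbols. Its sorts and symbols are given by Horn formulas and terms of $\mathbb H$, which involve only $c_0,\dots,c_k$ among the $c_n$, for some $k$. Write $\bC(M)$ for the model of $\bC$ that corresponds to a model $M$ of $\mathbb H$. Its elements are tuples from $M$.

Let $M_0$ be the initial model of $\mathbb H$, in which $N=\omega$ and $Y=\{c_n:n\in\omega\}$. Let $S\subseteq\bC(M_0)$ be the substructure of tuples that contain no $c_n$ with $n>k$. The object $Y$ embeds in a product of sorts of $\bC$ by a tuple of terms $t(y)$. One of these terms must be $y$, since $Y$ is not subterminal and no function symbol of $\mathbb H$ has an argument of sort $Y$. Evaluating at $c_{k+1}$ shows that $S$ is a proper substructure.

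We claim that $S$ is a model of $\bC$. The conclusion of each axiom of $\bC$ is logically equivalent to some $\exists z\,\chi(x,z)$, with $\chi$ Horn and $z$ provably unique. So it suffices to show that if $\chi(a,b)$ holds in $\bC(M_0)$ and $a$ lies in $S$, then $b$ lies in $S$.

Otherwise, let $n>k$ be the largest number such that $c_n$ occurs in $b$. Let $M_1$ be $M_0$ with one new element $d$ and one new instance $R_{n-1}(c_{n-1},d)$. This is a model of $\mathbb H$. The map that sends $c_n$ to $d$ and fixes $N$ and $c_0,\dots,c_{n-1}$ preserves the instances of $R$ among these elements. It therefore takes $b$ to a second solution of $\chi(a,z)$ in $\bC(M_1)$, contrary to uniqueness.

Thus the initial model $\bC(M_0)$ has a proper submodel, which is impossible.
\end{proof}

\section{Retracts of full existential completions}

For a small doctrine $P$, let $\Mod(P)$ be the category of exact functors $\cT_P\to\Set$. It is the category of models of any theory presenting $P$. We call a functor \emph{finitary} if it preserves filtered colimits. We use two known results about a small exact category $\cE$.

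\begin{itemize}
\item[(B)] The opposite of the category $\mathrm{Lex}(\cE,\Set)$ of finite limit functors is regular \cite{Ba}.
\item[(M)] Let $\cK$ be the category of exact functors $\cE\to\Set$. Evaluation is an equivalence from $\cE$ to the category of finitary product-preserving functors $\cK\to\Set$, in which finite limits and covers are pointwise \cite{Mak}.
\end{itemize}

By (M) and Gabriel--Ulmer duality, $\cT_P$ is an ex/lex completion if and only if $\Mod(P)$ is locally finitely presentable. In such a category, equalizers exist and commute with filtered colimits. We now determine what this exactness property alone says about $P$.

\begin{definition}
A doctrine $P$ is an \emph{exact Morita-retract} of $Q$ if there are exact functors $\cT_P\to\cT_Q\to\cT_P$ whose composite is isomorphic to the identity.
\end{definition}

\begin{theorem}\label{retract}
For a small doctrine $P$, the following are equivalent:
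\begin{enumerate}
\item $P$ is an exact Morita-retract of a small full existential completion;
\item $\Mod(P)$ has equalizers, and they commute with filtered colimits.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $\cE=\cT_P$ and $\cK=\Mod(P)$.

$(1\Rightarrow2)$ By Theorem~\ref{MT}, $\cE$ is a retract of $\exlex\cD$ for a small $\cD$. Precomposition gives finitary functors $i\colon\cK\to\cL$ and $r\colon\cL\to\cK$ with $ri\cong\mathrm{id}$, where $\cL=\mathrm{Lex}(\cD,\Set)$. Given $f,g\colon M\to N$ in $\cK$, apply $r$ to the equalizer of $if$ and $ig$. This gives $w\colon W\to M$ with $fw=gw$, and $W$ is a finitary functor of the pair $(f,g)$.

If $h\colon Z\to M$ satisfies $fh=gh$, factor $ih$ through that equalizer and apply $r$. We get $h^\flat\colon Z\to W$ with $wh^\flat=h$, and $(ht)^\flat=h^\flat t$ for every arrow $t$ into $Z$. It follows that $p=w^\flat$ is idempotent. It also follows that $h\mapsto h^\flat$ is a bijection onto the arrows $t\colon Z\to W$ with $pt=t$, with inverse $t\mapsto wt$.

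Idempotents split in $\cK$, and the splitting of $p$ is therefore an equalizer of $f$ and $g$. The construction is natural in $(f,g)$. So the equalizer functor is a retract of a finitary functor, and hence is finitary.

$(2\Rightarrow1)$ Put $\cL=\mathrm{Lex}(\cE,\Set)$. This is the category of models of $\Psi_\cE$, and $\cK$ is closed in it under products and filtered colimits. We first show that every $F\in\cL$ is an equalizer of two arrows of $\cK$ that depend on $F$ in a finitary way.

By (B), regular monomorphisms of $\cL$ are stable under pushout and composition. They are also stable under filtered colimits, which commute with cokernel pairs and equalizers. For each cover $e\colon Y\to X$ of $\cE$, the map $\cE(X,-)\to\cE(Y,-)$ is a regular monomorphism.

Let $SF$ be obtained from $F$ by pushing out along this map once for each cover $e\colon Y\to X$ and each element of $F(X)$. Let $TF$ be the colimit of $F\to SF\to S^2F\to\cdots$. Then $TF$ sends covers to surjections, so it lies in $\cK$. The functors $S$ and $T$ are finitary, because evaluation at $X$ is finitary and colimits commute with colimits. The map $F\to SF$ is a filtered colimit of finite composites of pushouts of regular monomorphisms. So it is a regular monomorphism, and hence so is $F\to TF$. Putting $T'F=T(TF+_FTF)$, we obtain an equalizer
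\[F\longrightarrow TF\rightrightarrows T'F\]
in $\cL$, natural in $F$, where $T,T'\colon\cL\to\cK$ are finitary.

Let $RF$ be the equalizer of this pair in $\cK$. For $M\in\cK$ we have $\cK(M,RF)\cong\cL(M,F)$. So $R$ is right adjoint to the full inclusion $i\colon\cK\to\cL$. Hence $R$ preserves products and $Ri\cong\mathrm{id}$. By hypothesis, $R$ is finitary. By (M), precomposition with $R$ and with $i$ gives exact functors $\cE\to\exlex\cE\to\cE$ whose composite is isomorphic to the identity. Thus $P$ is an exact Morita-retract of $\Psi_\cE$.
\end{proof}

Morita-retracts cannot be replaced by Morita equivalence here, even for finite presentations.

\begin{proposition}\label{midpoint}
There is a one-sorted regular theory with four axioms that satisfies the conditions of Theorem~\ref{retract}, but whose exact completion does not have enough projectives.
\end{proposition}

\begin{proof}
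Take a binary symbol $<$ and a ternary symbol $m$, where $m(x,z,y)$ is read as ``$z$ is the midpoint of $x$ and $y$''. The axioms are
\begin{gather*}
m(x,z,y)\vdash x<y\wedge x<z\wedge z<y,\qquad m(x,z,y)\wedge m(x,z',y)\vdash z=z',\\
x<y\vdash\exists z\,m(x,z,y),\qquad \top\vdash_x\exists y\,(x<y).
\end{gather*}
The first three form a cartesian theory. For a model $X$ of these three, let $X^\circ$ be the induced substructure on $\{x:\exists y\ x<y\}$. It contains all midpoints, so it satisfies all four axioms. Every homomorphism from a model of the four axioms to $X$ lands in $X^\circ$.

The functor $X\mapsto X^\circ$ is thus a coreflection, and it is finitary. Equalizers of models of the four axioms are obtained by applying it to ordinary equalizers. So they commute with filtered colimits.

Suppose that a choice predicate $\beta(x_1,\dots,x_n)$ covers the sort, as in (C1). The rationals, with their order and the midpoints of pairs $x<y$, form a model. Take a tuple $a$ satisfying $\beta$ there, and let $a_k$ be its largest entry. By the fourth axiom there is a functional $\psi(x,y)\le(x_k<y)$ that is entire on $\beta$. Let $b>a_k$ be its value at $a$.

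Gluing two copies of $\mathbb Q$ along $(-\infty,a_k]$ gives another model. The two inclusions of $\mathbb Q$ are homomorphisms that agree on $a$ and differ on $b$. This contradicts the functionality of $\psi$.
\end{proof}

\section{Conclusions}

For a small doctrine $P$ with a relational presentation $\bT$, we have obtained the following picture.
\[
\begin{array}{ccc}
\begin{array}{c}P\text{ is exact Morita-equivalent to}\\ \text{a full existential completion}\end{array}
&\Longleftrightarrow&
\bT\text{ has a split resolution}\\[3mm]
\Downarrow&&\\[1mm]
\begin{array}{c}P\text{ is an exact Morita-retract of}\\ \text{a small full existential completion}\end{array}
&\Longleftrightarrow&
\begin{array}{c}\Mod(P)\text{ has equalizers that}\\ \text{commute with filtered colimits}\end{array}
\end{array}
\]
When $\bT$ is finite, the first row has a finite certificate and is realized over a finitely presented base, although it is undecidable. The vertical implication is strict, even for finite $\bT$.

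\section{Future work}

Our lower bounds hold for full existential doctrines, but the examples we use are not triposes. We have not determined whether four blocks of quantifiers are still needed when $P$ is required to be a tripos. It would also be useful to find natural fragments of regular logic in which the existence of a split resolution is decidable.

\vspace{-3\baselineskip}
\begingroup\renewcommand{\section}[2]{}
\endgroup

\end{document}
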